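\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\title{The exact rate of Hausdorff approximation\\ by the $K$-cell of a Poisson hyperplane process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sd}{\mathbb{S}^{d-1}}
\newcommand{\rP}{{\rm P}}
\newcommand{\rE}{{\rm E}\,}
\newcommand{\D}{{\rm d}}
\newcommand{\bd}{{\rm bd}\,}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}
\maketitle

\begin{quote}
{\small
\begin{center}
{\bf Abstract}
\end{center}

The hyperplanes of a stationary Poisson process that miss a convex body $K\subset\R^d$ cut out a random polytope containing $K$. We determine how fast its Hausdorff distance from $K$ tends to zero with increasing intensity, for every body and every directional distribution for which it tends to zero at all. One deterministic minimum energy gives all $L^p$ norms of the distance, up to a factor depending only on $d$, and the almost sure upper envelope, with constant one. For distributions comparable to the uniform one, the order is obtained from an explicit equation. We also find the optimal forms of the bounds of Hug and Schneider for general bodies and for polytopes, and the almost sure limit for bodies of class $C^2_+$.
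}
\end{quote}

\section{Introduction}

For the Hausdorff distance $\delta$ between a convex body $K\subset\R^d$ and the convex hull of $n$ random points, the known sharp results concern smooth bodies and polytopes. For uniform points in a body of class $C^2_+$, the expected distance has order $(\log n/n)^{2/(d+1)}$, and in a polytope it has order $n^{-1/d}$ (B\'ar\'any \cite{Bar89}). Glasauer and Schneider \cite{GS96} found the asymptotic constant for points on a smooth boundary. Limit laws are proved in \cite{BHB98,PSSW24,Son25}; the last two papers also point to work of Calka and Yukich on smooth bodies. For general bodies, there are upper bounds of order $(\log n/n)^{1/d}$, due to D\"umbgen and Walther \cite{DW96} and Brunel \cite{Bru19}.

This paper deals with the circumscribed model studied by Hug and Schneider \cite{HS14}; for its mean width, see \cite{HS20}. Let $d\ge2$, and let $K\subset\R^d$ be a convex body (compact, convex, with interior points), with support function $h(K,\cdot)$ and surface area measure $S_{d-1}(K,\cdot)$. We write $K(\eps):=K+\eps B^d$ and $K^y:={\rm conv}(K\cup\{y\})$. Further, $V_d$ is the volume, $\kappa_d$ is the volume of the unit ball $B^d$, and $\sigma$ is the spherical Lebesgue measure (not normalized). For convexity we refer to \cite{Sch14}, and for Poisson processes to \cite{SW08}.

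Let $\varphi$ be an even probability measure on $\Sd$, not concentrated on a great subsphere. With $H(u,t):=\{x:\langle x,u\rangle=t\}$, put
$$ \Theta:=2\int_{\Sd}\int_0^\infty{\bf 1}\{H(u,t)\in\cdot\}\,\D t\,\varphi(\D u).$$
Take a Poisson process of pairs (time, hyperplane) whose intensity measure is the product of Lebesgue measure on $[0,\infty)$ and $\Theta$. The hyperplanes that have arrived by time $\gamma$ form a stationary Poisson hyperplane process $X_\gamma$ with intensity $\gamma$ and directional distribution $\varphi$. Each hyperplane of $X_\gamma$ missing $K$ bounds a closed halfspace containing $K$. The intersection of these halfspaces is the {\em $K$-cell} $Z_K^{(\gamma)}$. We study
$$ \delta_\gamma:=\delta(K,Z_K^{(\gamma)}),$$
which is nonincreasing in $\gamma$.

It is shown in \cite{HS14} that $\delta_\gamma\to0$ almost surely if and only if
\begin{equation}\label{supp}
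{\rm supp}\,S_{d-1}(K,\cdot)\subset{\rm supp}\,\varphi .
\end{equation}
We assume (\ref{supp}) throughout. The rates in \cite{HS14} require one of the conditions
\begin{align}
&\varphi\ge b\sigma,\label{low}\\
&\varphi\ge bS_{d-1}(K,\cdot),\label{area}\\
&a\sigma\ge\varphi\ge b\sigma,\label{both}
\end{align}
with constants $a,b>0$. Under (\ref{low}) or (\ref{area}), Theorem 2 of \cite{HS14} gives
\begin{equation}\label{old}
\delta_n={\rm O}\big((\log n/n)^{1/d}\big)\quad\mbox{almost surely}.
\end{equation}
Under (\ref{area}), the same theorem gives the exponent $2/(d+1)$ if a ball slides freely inside $K$, and the exponent $1$ if $K$ is a polytope. The exact order, $(\log n/n)^{2/(d+1)}$, is obtained in Theorem 3 of \cite{HS14} under three assumptions: a ball slides freely inside $K$, the body $K$ slides freely inside a ball, and (\ref{both}) holds.

Our aim is to find the exact rate under (\ref{supp}) alone. Put $\psi(y,u):=\langle y,u\rangle-h(K,u)$ and
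$$ G(x,y):=2\int_{\Sd}\min\{\psi(x,u)^+,\psi(y,u)^+\}\,\varphi(\D u),\qquad g(y):=G(y,y).$$
Thus $G(x,y)$ is the measure of the hyperplanes separating both $x$ and $y$ from $K$. The upper bounds of \cite{HS14} rest on the minimum of $g$ over $\bd K(\eps)$. We use instead
\begin{equation}\label{I}
I(\gamma,\eps):=\log\,\min_\pi\iint e^{\gamma G(x,y)}\,\pi(\D x)\,\pi(\D y),
\end{equation}
where $\pi$ ranges over the probability measures on $\bd K(\eps)$. This quantity controls the distribution of $\delta_\gamma$ from both sides.

\begin{theorem}\label{T1}
There is a constant $C_d$, depending only on $d$, such that for all $K$ and $\varphi$, all $\gamma,\eps>0$ and all $0<\theta<1$,
$$ e^{-I(\gamma,\eps)}\le\rP\{\delta_\gamma\ge\eps\}\le\frac{C_d}{(1-\theta)^{2d+1}}\,e^{-I(\theta\gamma,\eps)}.$$
\end{theorem}

The left inequality is the usual second moment bound; the substance of the theorem is the converse. Converses of this kind are known for random coverings of the circle (Kahane \cite{Kah90}), for percolation on trees (Lyons \cite{Lyo92}) and for Markov chains (Benjamini, Pemantle and Peres \cite{BPP95}). See \cite{AM26,Zho26} for recent covering criteria. As in \cite{BPP95}, we estimate the energy of a hitting distribution. In place of a Markov property we use a counting argument of Vapnik--Chervonenkis type.

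For $s>0$, define $\rho(\gamma,s)$ by
$$ I(\gamma,\rho(\gamma,s))=s.$$
Lemma \ref{L1} shows that this equation has a unique solution. The following is our main result.

\begin{theorem}\label{T2}
Let $K$ and $\varphi$ satisfy $(\ref{supp})$. Then
\begin{equation}\label{lil}
\limsup_{n\to\infty}\frac{\delta_n}{\rho(n,\log\log n)}=1\quad\mbox{almost surely}.
\end{equation}
Moreover, with a constant $C_d$ depending only on $d$,
\begin{equation}\label{mom}
e^{-1}\rho(\gamma,p)\le(\rE\delta_\gamma^p)^{1/p}\le C_d\,\rho(\gamma,p)\qquad\mbox{for all }\gamma>0,\ p\ge1.
\end{equation}
\end{theorem}

Under (\ref{both}), and so in the isotropic case, the order of $\rho$ can be found without solving a variational problem, and still without any assumption on $K$. The symbol $\asymp$ means that the quotient of the two sides lies between positive constants, depending on $K$ and $\varphi$, for all large $n$.

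\begin{theorem}\label{T3}
Suppose that $(\ref{both})$ holds. Let $\eps(n,s)$ be the unique solution $\eps>0$ of
\begin{equation}\label{expl}
\int_{\R^d\setminus K(\eps)}e^{-ng(y)}\,\D y=e^{-s}n\eps^{d+1}.
\end{equation}
Then $\rho(n,s)\asymp\eps(n,s)$, uniformly for $1\le s\le\log n$. In particular, $\rE\delta_n\asymp\eps(n,1)$, and $\limsup\delta_n/\eps(n,\log\log n)$ is almost surely positive and finite.
\end{theorem}

The order in (\ref{old}) turns out never to be attained, and the conditions (\ref{low}) and (\ref{area}) have different optimal consequences.

\begin{theorem}\label{T4}
$\rm(a)$ If $(\ref{low})$ holds, then $\rE\delta_n={\rm O}(n^{-1/d})$ and
$$ \limsup_{n\to\infty}\Big(\frac{n}{\log\log n}\Big)^{1/d}\delta_n<\infty\quad\mbox{almost surely}.$$
If $(\ref{both})$ holds and $K$ has a face of dimension $d-1$, then $\rE\delta_n\asymp n^{-1/d}$, and the upper limit is almost surely positive.

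$\rm(b)$ If $(\ref{area})$ holds, then $n^{1/d}\delta_n\to0$ almost surely and in mean. For every positive sequence $\eta_n\to0$ there are $K$ and $\varphi$ satisfying $(\ref{area})$ with $\limsup n^{1/d}\delta_n/\eta_n=\infty$ almost surely.

$\rm(c)$ If $(\ref{area})$ holds and $K$ is a polytope, then $\rE\delta_n\asymp1/n$, and $\limsup n\delta_n/\log\log n$ is almost surely positive and finite.
\end{theorem}

Part (c) explains why (\ref{lil}) concerns an upper limit. For these polytopes, no deterministic sequence $a_n$ satisfies $\delta_n\asymp a_n$ almost surely, since the lower bound would force $a_n={\rm O}(1/n)$.

Curvature does produce two-sided estimates. By Aleksandrov's theorem, $h(K,\cdot)$ is twice differentiable at $\sigma$-almost every $u\in\Sd$. Let $f_K(u)$ be the determinant of its Hessian on $u^\perp$, that is, the product of the principal radii of curvature. Let $q$ be the density of the absolutely continuous part of $\varphi$ with respect to $\sigma$, and put
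$$ M:=\inf\{m>0: mq\ge\sqrt{f_K}\ \ \sigma\mbox{-almost everywhere}\}\in[0,\infty].$$

\begin{theorem}\label{T5}
For all $K$ and $\varphi$, almost surely
\begin{equation}\label{const}
\liminf_{n\to\infty}\Big(\frac{n}{\log n}\Big)^{\frac2{d+1}}\delta_n\ge\left(\frac{(d-1)M}{2^{(d+3)/2}\kappa_{d-1}}\right)^{\frac2{d+1}}.
\end{equation}
If $K$ is of class $C^2_+$, then almost surely the limit exists and equals the right side. If a ball slides freely inside $K$ and $(\ref{area})$ holds, then $\delta_n\asymp(\log n/n)^{2/(d+1)}$ almost surely.
\end{theorem}

The limit relation is a counterpart to that of \cite{GS96}, with no regularity required of $\varphi$. Since $q$ is even, the limit is smallest when $\varphi$ has a density proportional to $\max\{f_K(u),f_K(-u)\}^{1/2}$.

We do not determine the almost sure lower envelope of $\delta_n$ in general, and we leave open whether the upper bound of Theorem \ref{T1} holds for $\theta=1$ with a finite constant.

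Section 2 collects five lemmas. Section 3 contains the proof of Theorem \ref{T1}, and the remaining theorems are proved in Sections 4 and 5.

\section{Auxiliary results}

The letters $c,C$ denote positive constants whose values may change. In Lemmas \ref{L2} and \ref{L3} and in the proofs of Theorems \ref{T1} and \ref{T2} they depend only on $d$. Elsewhere they may also depend on $K$ and $\varphi$.

By stationarity we may assume that $rB^d\subset K\subset RB^d$ with $r,R>0$. Let
$$ A_y:=\{H(u,h(K,u)+t):u\in\Sd,\ 0<t<\psi(y,u)\}$$
be the set of hyperplanes strictly separating $y$ from $K$. Then $\Theta(A_x\cap A_y)=G(x,y)$, and
$$ y\in Z_K^{(\gamma)}\Leftrightarrow X_\gamma(A_y)=0,\qquad\quad\delta_\gamma\ge\eps\Leftrightarrow Z_K^{(\gamma)}\cap\bd K(\eps)\ne\emptyset.$$
All sets $A_y$ with $y\in K(\eps)$ lie in the set of hyperplanes that meet $K(\eps)$ and miss $K$, which has $\Theta$-measure $2\eps$.

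Let $p(y)$ be the point of $K$ nearest to $y$, and put $T_\theta y:=p(y)+\theta(y-p(y))$ for $\theta>0$. The map $T_\theta$ is a homeomorphism from $\bd K(\eps)$ onto $\bd K(\theta\eps)$, with inverse $T_{1/\theta}$. Since $\psi(\cdot,u)$ is affine and nonpositive on $K$,
\begin{equation}\label{scale}
\psi(T_\theta y,u)\le\theta\psi(y,u)\qquad\mbox{for }0<\theta\le1.
\end{equation}
We quote two facts from \cite[Lemma 1(a),(b)]{HS14}. Condition (\ref{supp}) implies $g>0$ on $\R^d\setminus K$. Condition (\ref{low}) implies $g\ge c\eps^d$ on $\bd K(\eps)$ for $\eps\le1$.

\begin{lemma}\label{L1}
Let $\gamma,\eps,s>0$ and $0<\theta\le1\le\lambda$.

$\rm(a)$ The minimum in $(\ref{I})$ is unchanged if all probability measures on $\R^d\setminus{\rm int}\,K(\eps)$ are admitted. In particular, $I(\gamma,\eps)\le\gamma g(y)$ for $y\notin{\rm int}\,K(\eps)$, and $I(\gamma,\eps)\le2\gamma\eps$.

$\rm(b)$ We have $I(\gamma,\theta\eps)\le I(\theta\gamma,\eps)\le\theta I(\gamma,\eps)$.

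$\rm(c)$ The function $I(\gamma,\cdot)$ is an increasing bijection of $(0,\infty)$. Its inverse $\rho(\gamma,s)$ is nonincreasing in $\gamma$, and
$$ \rho(\gamma,\lambda s)\le\rho(\gamma/\lambda,s)\le\lambda\rho(\gamma,s).$$
\end{lemma}

\begin{proof}
The minimum in (\ref{I}) exists by weak compactness. By (\ref{scale}), moving each point $y$ towards $p(y)$ until it reaches $\bd K(\eps)$ does not increase $G$. This gives (a). The first inequality of (b) follows from $G(T_\theta x,T_\theta y)\le\theta G(x,y)$, and the second is Jensen's inequality.

Since $|G(x,y)-G(x',y')|\le2\max\{\|x-x'\|,\|y-y'\|\}$, transport by the maps $T_\theta$ shows that $I(\gamma,\cdot)$ is continuous. It is positive, because $G$ is continuous, nonnegative, and positive on the diagonal outside $K$. By (b), $I(\gamma,\eps)/\eps$ is nondecreasing in $\eps$. Hence $I(\gamma,\cdot)$ is an increasing bijection. The other assertions of (c) are (b), read for the inverse function.
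\end{proof}

The next lemma is a Poisson version of the $\eps$-net theorem \cite{VC71,HW87}. To obtain the coefficient $1$ in the exponent we use a large second sample, as in \cite{KPW92}.

\begin{lemma}\label{L2}
Let $\Lambda:=\gamma\Theta$, and let $S$ be a Borel set of hyperplanes with $m:=\Lambda(S)<\infty$. Then $\zeta:=\sup\{\Lambda(A_y\cap S):y\in Z_K^{(\gamma)}\}$ satisfies
$$ \rP\{\zeta>s\}\le C(1+m)^{2d}e^{-s}\quad\mbox{for }s\ge0,\qquad\quad\rE\zeta\le C(1+m)^{1/3}.$$
\end{lemma}

\begin{proof}
For the first inequality we may assume that $2\le s<m$. Let $X'$ be a Poisson process on $S$ with intensity measure $s\Lambda$, independent of $X_\gamma$. If $\zeta>s$, then by continuity there is a rational point $y\in Z_K^{(\gamma)}$ with $\Lambda(A_y\cap S)>s$; take the first one in a fixed enumeration. Given $X_\gamma$, the number $X'(A_y)$ is Poisson distributed with mean exceeding $s^2$. By Chebyshev's inequality it is at least $s^2-2s$ with probability at least $3/4$. Hence $\frac34\rP\{\zeta>s\}$ is at most the probability that some set $A_y\cap S$ contains no element of $X_\gamma$ and at least $s^2-2s$ elements of $X'$.

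Condition on the superposition of $X_\gamma\cap S$ and $X'$, consisting of $N$ hyperplanes, say. These belong to $X'$ independently, each with probability $s/(s+1)$. As $y$ varies, $N$ halfspaces of $\R^d$ produce at most $\sum_{i=0}^d\binom Ni\le(N+1)^d$ membership patterns. Thus the sets $A_y$ cut at most $(N+1)^d$ different subsets out of the superposition, and
$$ \tfrac34\rP\{\zeta>s\}\le\rE(N+1)^d\,\Big(\frac{s}{s+1}\Big)^{s^2-2s}.$$
Here $N$ is Poisson distributed with mean $(s+1)m\le(1+m)^2$, and
$$(s^2-2s)\log(1+1/s)\ge(s^2-2s)/(s+1)\ge s-3.$$
This proves the first inequality. Integration gives $\rE\zeta\le C(1+\log(1+m))$, which implies the second.
\end{proof}

We identify the affine function $x\mapsto\langle x,z\rangle-\tau$ with the point $(z,\tau)\in\R^{d+1}$, and we write $\ell_z(x):=\langle x,z\rangle-1$.

\begin{lemma}\label{L3}
Let $L\subset\R^d$ be a convex body, and let $t>0$.

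$\rm(a)$ The set of affine functions $\ell$ with $|\ell|\le t$ on $L$ has $(d+1)$-dimensional volume at least $ct^{d+1}/V_d(L)$.

$\rm(b)$ The set $D:=\{z\in\R^d:|\ell_z|\le t\mbox{ on }L\}$ satisfies $V_d(D)\le Ct^{d+1}/V_d(L)$.

$\rm(c)$ If $\ell$ is affine and $\omega:=\max_L\ell-\min_L\ell$, then $\omega\,V_d(L\cap\{0\le\ell\le t\})\le d\,t\,V_d(L)$.
\end{lemma}

\begin{proof}
Let $\Delta\subset L$ be a simplex of maximal volume, with vertices $x_0,\dots,x_d$. The barycentric coordinates of the points of $L$ lie in $[-1,1]$, and consequently $V_d(L)\le d^dV_d(\Delta)$.

If $|\ell(x_i)|\le t/(d+1)$ for all $i$, then $|\ell|\le t$ on $L$. The linear map $\ell\mapsto(\ell(x_i))_{i=0}^d$ has determinant $\pm d!\,V_d(\Delta)$. This gives (a).

The set $D$ is compact and convex. If it has interior points, let $\Delta'\subset D$ be a simplex of maximal volume, with vertices $z_0,\dots,z_d$. The matrix $(\ell_{z_j}(x_i))$ is the product of the matrix with rows $(x_i,1)$ and the matrix with columns $(z_j,-1)$. Hence $(d!)^2V_d(\Delta)V_d(\Delta')\le(d+1)!\,t^{d+1}$, which gives (b).

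If $\ell$ is not constant and $w$ is the width of $L$ in the direction of its gradient, then each section $L\cap\{\ell={\rm const}\}$ has $(d-1)$-volume at most $dV_d(L)/w$, since $L$ contains a double cone of total height $w$ over it. Integration gives (c).
\end{proof}

The point of the following lemma is that the sum extends over all scales.

\begin{lemma}\label{L4}
There are countable sets $W_i\subset\R^d$, $i\in\N$, such that $K^y\cap W_i\ne\emptyset$ for all $y\in\bd K(2^{-i})$ and
$$ \sum_{i=1}^\infty\sum_{w\in W_i}\exp\big[-t\,2^{id}\,V_d(K^w\setminus K)\big]<\infty\qquad\mbox{for all }t>0.$$
\end{lemma}

\begin{proof}
Put $k:=(R+1)/r$ and $\tau:=1/(8k)$. For each $u\in\Sd$ choose $z(u)\in K$ with $\langle z(u),u\rangle=h(K,u)$. Let $\eps=2^{-i}$ and $\eta:=\tau\eps/(2R+2)$. For $y\in\bd K(\eps)$ define
$$ w(y):=(1-\eta)y,\qquad\lambda(y):=\sup\{\|y-z(u)\|/\eps:u\in\Sd,\ \psi(y,u)\ge\tau\eps\}\ge1.$$
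Since $rB^d\subset K$,
\begin{equation}\label{near}
w(y)\in K^{y'}\qquad\mbox{whenever }\|y'-y\|\le\eta r.
\end{equation}
The ball $(1-\eta/4)w(y)+(\eta r/4)B^d$ lies in $K^{w(y)}$ and within distance $3\tau\eps/4$ of $y$. If $\psi(y,u)\ge\tau\eps$, then the convex hull of this ball and $z(u)$ meets $K$ only in $z(u)$, and its volume is at least $c\eps^{d-1}\|y-z(u)\|$. Therefore,
\begin{equation}\label{vol}
V_d(K^{w(y)}\setminus K)\ge c\lambda(y)\eps^d.
\end{equation}

For $j\in\N$, let $F_{ij}$ be the set of $y\in\bd K(2^{-i})$ with $2^{j-1}\le\lambda(y)<2^j$. Choose $U_j\subset\Sd$ with $|U_j|\le C2^{j(d-1)}$ such that each unit vector has spherical distance at most $\tau2^{-j}$ from $U_j$. We claim that for each $y\in F_{ij}$ there are $v_1,v_2\in U_j$ such that the points $z_l:=z(v_l)$ satisfy
\begin{equation}\label{pair}
\|y-z_l\|\le2^j\eps\quad(l=1,2),\qquad\|z_1-z_2\|\ge\eps/(2k).
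\end{equation}

To prove this, note that if $u,u'\in\Sd$ and $\psi(y,u)\ge\tau\eps$, then
\begin{equation}\label{lip}
\psi(y,u')\le\langle y-z(u),u'\rangle\le\psi(y,u)+\lambda(y)\eps\|u-u'\|.
\end{equation}
The vector $v:=(y-p(y))/\eps$ has $\psi(y,v)=\eps$. Follow a great circle from $v$ in both directions, up to the first points $u_1,u_2$ where $\psi(y,\cdot)=2\tau\eps$. On the arc so obtained we have $\langle y,u\rangle>r$, so it is shorter than $\pi$. Thus $v=\alpha_1u_1+\alpha_2u_2$ with $\alpha_1,\alpha_2\ge0$, and taking the scalar product with $y$ shows that $\alpha_1+\alpha_2\le k$.

Choose $v_l\in U_j$ at spherical distance at most $\tau2^{-j}$ from $u_l$. By (\ref{lip}) with $u'=u_l$, no point $u$ of the short arc from $u_l$ to $v_l$ can have $\psi(y,u)=\tau\eps$. Hence $\psi(y,v_l)>\tau\eps$, and so $\|y-z_l\|\le2^j\eps$. Two more applications of (\ref{lip}) give $\psi(y,v_l)\le3\tau\eps$ and $\langle y-z_l,u_l\rangle\le4\tau\eps$. It follows that
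\begin{align*}
\eps\le\langle y-z_1,v\rangle&=\alpha_1\langle y-z_1,u_1\rangle+\alpha_2\langle y-z_2,u_2\rangle+\alpha_2\langle z_2-z_1,u_2\rangle\\
&\le\eps/2+k\|z_1-z_2\|,
\end{align*}
which proves (\ref{pair}).

Fix $j$. By (\ref{pair}), $\|z_1-z_2\|$ lies between $2^{-i}/(2k)$ and $2^{j+1-i}$, so a given pair $v_1,v_2$ can occur for at most $Cj$ values of $i$. Thus at most $Cj|U_j|^2$ of the sets $F_{ij}$, $i\in\N$, are nonempty. Let $Y_{ij}$ be a maximal subset of $F_{ij}$ with mutual distances at least $\eta r$. By the first part of (\ref{pair}), $|Y_{ij}|\le C|U_j|2^{jd}$. Altogether, $\sum_i|Y_{ij}|\le C2^{4dj}$.

Put $W_i:=\bigcup_jw(Y_{ij})$. The first assertion follows from (\ref{near}). By (\ref{vol}), the sum in the lemma is at most $C\sum_j2^{4dj}\exp(-ct2^j)<\infty$.
\end{proof}

We abbreviate $\beta:=2^{(d+3)/2}\kappa_{d-1}/(d+1)$. If $h(K,\cdot)$ is differentiable at $v\in\Sd$, we write $y(v,\eps):=\nabla h(K,v)+\eps v$. This is the point of $\bd K(\eps)$ with outer normal vector $v$.

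\begin{lemma}\label{L5}
Let $h(K,\cdot)$ be twice differentiable at $v\in\Sd$, with $f_K(v)>0$, and let $y=y(v,\eps)$. As $\eps\to0$, the set $\{u\in\Sd:\psi(y,u)>0\}$ lies within distance ${\rm O}(\sqrt\eps)$ of $v$, and
$$ 2\int_{\Sd}\psi(y,u)^+\,\sigma(\D u)=(1+{\rm o}(1))\,\beta f_K(v)^{-1/2}\eps^{(d+1)/2}.$$
If $K$ is of class $C^2_+$, both assertions hold uniformly in $v$.
\end{lemma}

\begin{proof}
For $w\in v^\perp$ we have $\psi(y,v+w)=\eps-F(w)$, where $F$ is convex and independent of $\eps$, and $F(w)=\frac12Q(w)+{\rm o}(\|w\|^2)$ with a positive definite quadratic form $Q$ of determinant $f_K(v)$. For $K$ of class $C^2_+$ the expansion is uniform in $v$. The convex cone $\{u\in\R^d:\psi(y,u)>0\}$ thus meets $v+v^\perp$ in a neighbourhood of $v$ of diameter ${\rm O}(\sqrt\eps)$. This gives the first assertion. The second follows by central projection onto $v+v^\perp$, since
$$ \int_{v^\perp}\big(\eps-\tfrac12Q(w)\big)^+\D w=f_K(v)^{-1/2}\,\eps\,(2\eps)^{(d-1)/2}\,\frac{2\kappa_{d-1}}{d+1}.$$
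\end{proof}

\section{Proof of Theorem 1}

Fix $\gamma$ and $\eps$, and write $Z:=Z_K^{(\gamma)}$, $\Lambda:=\gamma\Theta$ and $P:=\rP\{\delta_\gamma\ge\eps\}$.

For a probability measure $\pi$ on $\bd K(\eps)$, let $W:=\int{\bf 1}\{y\in Z\}e^{\gamma g(y)}\,\pi(\D y)$. Since $\rP\{x,y\in Z\}=\exp[-\gamma(g(x)+g(y)-G(x,y))]$, we have $\rE W=1$ and $\rE W^2=\iint e^{\gamma G}\,\D\pi\,\D\pi$. The Cauchy--Schwarz inequality gives $P\ge\rP\{W>0\}\ge1/\rE W^2$. This is the lower bound.

We turn to the upper bound. If $\delta_\gamma\ge\eps$, let $Y$ be the lexicographically smallest point of the compact set $Z\cap\bd K(\eps)$, and put $A:=A_Y$. Otherwise put $A:=\emptyset$. Let $A'$ be defined in the same way from an independent copy of the process, and let
$$ \xi:=\Lambda(A\cap A').$$
We shall prove that
\begin{equation}\label{overlap}
\rP\{\xi>s\}\le CP(1+s)^{2d}e^{-s}\qquad\mbox{for }s\ge0.
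\end{equation}
A direct application of Lemma \ref{L2} with $S=A'$ would not suffice, because $\Lambda(A')$ may be much larger than $s$. We therefore first discard the hyperplanes that are unlikely to belong to $A$.

For a hyperplane $H$ and for $t\ge0$, define
$$ w(H):=\rP\{H\in A\},\qquad S_t:=\{H:w(H)>e^{-t}\},\qquad m_t:=\Lambda(S_t).$$
We have $m_t\le2\gamma\eps<\infty$. By Fubini's theorem and Lemma \ref{L2},
$$ e^{-t}m_t\le\int_{S_t}w\,\D\Lambda=\rE\Lambda(A\cap S_t)\le C(1+m_t)^{1/3}.$$
Hence
\begin{equation}\label{level}
1+m_t\le Ce^{3t/2}.
\end{equation}
Since $A$ and $A'$ are independent, this yields
\begin{equation}\label{rare}
\rE\Lambda\big((A\cap A')\setminus S_t\big)=\int_{\{w\le e^{-t}\}}w^2\,\D\Lambda\le\sum_{j=0}^\infty e^{-2(t+j)}m_{t+j+1}\le Ce^{-t/2}.
\end{equation}

Now let $s\ge1$ and $S:=S_{4s}$. If $\xi>s$, then at least one of the following events occurs:
\begin{enumerate}
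\item[(i)] $\Lambda((A\cap A')\setminus S)>1$;
\item[(ii)] $\Lambda(A'\cap S)>(12d+2)s$;
\item[(iii)] $A'\ne\emptyset$, $\ \Lambda(A'\cap S)\le(12d+2)s\ $ and $\ \Lambda(A\cap A'\cap S)>s-1$.
\end{enumerate}
By (\ref{rare}), event (i) has probability at most $Ce^{-2s}$. By Lemma \ref{L2} and (\ref{level}), event (ii) has probability at most $Ce^{12ds}e^{-(12d+2)s}=Ce^{-2s}$. For (iii), we condition on $A'$ and apply Lemma \ref{L2} to the set $A'\cap S$. Since $\rP\{A'\ne\emptyset\}=P$, this event has probability at most $CPs^{2d}e^{-s}$. Trivially, $\rP\{\xi>0\}\le P^2$. Thus
$$ \rP\{\xi>s\}\le\min\big\{P^2,\ Ce^{-2s}+CPs^{2d}e^{-s}\big\}.$$
Using the first term if $P\le e^{-s}$ and the second otherwise, we obtain (\ref{overlap}) for $s\ge1$. For $s<1$, the bound $P^2$ is enough.

Finally, let $\pi$ be the conditional distribution of $Y$, given $\delta_\gamma\ge\eps$. By (\ref{overlap}),
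\begin{align*}
P^2e^{I(\theta\gamma,\eps)}&\le P^2\iint e^{\theta\gamma G}\,\D\pi\,\D\pi=P^2+\rE(e^{\theta\xi}-1)\\
&\le P^2+CP\int_0^\infty(1+s)^{2d}e^{-(1-\theta)s}\,\D s\le\frac{CP}{(1-\theta)^{2d+1}}.
\end{align*}
Since $P>0$ by the lower bound, this completes the proof.\qed

\section{Proofs of Theorems 2 and 3}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $0<\theta<1$ and $\lambda\ge1/\theta$, and write $\rho=\rho(\gamma,s)$. Lemma \ref{L1}(b) gives $I(\theta\gamma,\lambda\rho)\ge I(\gamma,\theta\lambda\rho)\ge\theta\lambda s$. Hence, by Theorem \ref{T1},
\begin{equation}\label{tail}
\rP\{\delta_\gamma\ge\rho(\gamma,s)\}\ge e^{-s},\qquad\rP\{\delta_\gamma\ge\lambda\rho(\gamma,s)\}\le\frac{Ce^{-\theta\lambda s}}{(1-\theta)^{2d+1}}.
\end{equation}
The first inequality, with $s=p$, yields the left side of (\ref{mom}). The second, with $\theta=1/2$, yields
$$ \rE\Big(\frac{\delta_\gamma}{\rho(\gamma,p)}\Big)^p\le2^p+C\int_0^\infty p\lambda^{p-1}e^{-\lambda p/2}\,\D\lambda\le(1+C)2^p,$$
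because $\Gamma(p+1)\le p^p$. This proves (\ref{mom}).

For large $\gamma$, write $\rho_\gamma:=\rho(\gamma,\log\log\gamma)$. Let $\lambda>1$ and $\gamma_j:=\lambda^j$, and choose $\theta\in(1/\lambda,1)$. By (\ref{tail}), the probabilities $\rP\{\delta_{\gamma_j}\ge\lambda\rho_{\gamma_j}\}$ are ${\rm O}(j^{-\theta\lambda})$ and hence summable. Almost surely, for all large $j$ and $\gamma_j\le n<\gamma_{j+1}$, we therefore have
$$ \delta_n\le\delta_{\gamma_j}<\lambda\rho_{\gamma_j}\le\lambda\rho(n/\lambda,\log\log n)\le\lambda^2\rho_n,$$
by Lemma \ref{L1}(c). So the upper limit in (\ref{lil}) is at most $1$.

For the reverse inequality, fix $0<\theta<1$. For large $j$ put
$$ n_j:=\lceil\exp(j^{1/\theta})\rceil,\qquad\tau_j:=n_j-n_{j-1},\qquad\eps_j:=\theta\rho_{n_j}.$$
Let $Z_j$ be the $K$-cell of the hyperplanes arriving in the time interval $(n_{j-1},n_j]$. The events $E_j:=\{Z_j\cap\bd K(\eps_j)\ne\emptyset\}$ are independent, and
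$$ \rP(E_j)\ge e^{-I(\tau_j,\eps_j)}\ge e^{-I(n_j,\eps_j)}\ge(\log n_j)^{-\theta}\ge\frac1{2j}.$$
Hence, almost surely infinitely many of them occur.

On $E_j$, let $Y_j$ be the lexicographically smallest point of $Z_j\cap\bd K(\eps_j)$. We show that the earlier hyperplanes rarely cut it off. By Lemma \ref{L1}(c), $\eps_j\le\rho(1,1)$. Lemma \ref{L2}, applied to the set of hyperplanes meeting $K(\eps_j)$ and missing $K$, gives
$$ \rP\big(E_j\cap\{\tau_jg(Y_j)>(2d+1)\log n_j\}\big)={\rm O}(1/n_j).$$
Given $Z_j$, the probability that $X_{n_{j-1}}(A_{Y_j})>0$ is at most $n_{j-1}g(Y_j)$. Thus
$$ \rP\big(E_j\cap\{Y_j\notin Z_K^{(n_j)}\}\big)\le{\rm O}(1/n_j)+(2d+1)\frac{n_{j-1}\log n_j}{\tau_j}.$$
This is summable, since $n_{j-1}/n_j\le2\exp(-(j-1)^{1/\theta-1})$. Consequently, almost surely $\delta_{n_j}\ge\theta\rho_{n_j}$ for infinitely many $j$. Letting $\theta\to1$, we obtain (\ref{lil}).
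\end{proof}

In the next proof we pass to the polar body $K^\circ$, as was done for the mean width in \cite{HS20}. The factor $\eps^{d+1}$ in (\ref{expl}) comes from a volume product estimate for caps. Estimates of this type are used for deterministic approximation in \cite{AAFM22}.

\begin{proof}[Proof of Theorem \ref{T3}]
Define
$$ J(\eps):=\frac1{n\eps^{d+1}}\int_{\R^d\setminus K(\eps)}e^{-ng(y)}\,\D y.$$
By (\ref{scale}), $g$ grows at least linearly at infinity. So the integral is finite, and for fixed $\eps$ it decays exponentially in $n$. The function $J$ is continuous and positive, and $J(\lambda\eps)\le\lambda^{-d-1}J(\eps)$ for $\lambda\ge1$. Hence the equation $J(\eps)=e^{-s}$ has a unique solution $\eps(n,s)$, and this tends to $0$ as $n\to\infty$, uniformly for $1\le s\le\log n$.

Associate with $x\in{\rm int}\,K^\circ\setminus\{o\}$ the hyperplane $\{\langle x,\cdot\rangle=1\}$. Up to a null set, $A_y$ corresponds to the cap
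$$ L_y:=\{x\in K^\circ:\ell_y(x)\ge0\}.$$
For $x=u/t$ we have $\D x=t^{-d-1}\,\D t\,\sigma(\D u)$. Therefore (\ref{both}) implies
\begin{equation}\label{polar}
cV_d(L_y\cap L_z)\le G(y,z)\le CV_d(L_y\cap L_z)\qquad\mbox{for }y,z\in K(1)\setminus K.
\end{equation}
For $y\notin K$, the number $m(y):=\max_{K^\circ}\ell_y$ is the least $m$ with $y\in(1+m)K$. Thus
\begin{equation}\label{gauge}
r\,m(y)\le\|y-p(y)\|\le R\,m(y).
\end{equation}

\smallskip
{\em Upper bound for $\rho$.} Let $\eps\le1$, $y\in\bd K(\eps)$ and $m:=m(y)$. Choose $x^*\in K^\circ$ with $\ell_y(x^*)=m$. Let $\mathcal F$ be the set of affine functions $\ell=(z,\tau)$ satisfying
$$ |\ell-(\ell_y-m/2)|\le m/8\qquad\mbox{on }L_y.$$
By Lemma \ref{L3}(a), $\mathcal F$ has volume at least $c\eps^{d+1}/V_d(L_y)$.

Let $\ell\in\mathcal F$. Then $\ell(x^*)\in[\frac38m,\frac58m]$, and $-\ell\in[\frac38m,\frac58m]$ on the base $K^\circ\cap\{\ell_y=0\}$ of the cap. The base contains $x^*/(1+m)$, hence
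$$ \tau=\frac1m\Big(\ell(x^*)-(1+m)\,\ell\Big(\frac{x^*}{1+m}\Big)\Big)\in\big[\tfrac38(2+m),\tfrac58(2+m)\big]\subset\big[\tfrac34,C\big].$$
Put $y':=z/\tau$, so that $\ell_{y'}=\ell/\tau$. This point has three properties. First, a segment from $x^*$ to a point of $K^\circ\cap\{\ell_y\le0\}$ meets the base, so $\ell$ is negative at that point. This means that $A_{y'}\subset A_y$, and hence $y'\in K^y$. Second, $m(y')\ge3m/(8\tau)$, so by (\ref{gauge}) we have $y'\notin K(c_1\eps)$ with a constant $c_1>0$. Third, $\ell>0$ on $x^*+\frac14(L_y-x^*)$, so $g(y')\ge cV_d(L_y)$ by (\ref{polar}).

Let $D$ be the set of all these points $y'$. Since $\mathcal F\subset\{(\tau y',\tau):y'\in D,\ \frac34\le\tau\le C\}$, we have $V_d(D)\ge c\eps^{d+1}/V_d(L_y)$. It follows that
$$ \int_{K^y\setminus K(c_1\eps)}g(y')\,\D y'\ge c\eps^{d+1}.$$
If $\delta_{2n}\ge\eps$, then $Z_K^{(2n)}$ contains $K^y$ for some $y\in\bd K(\eps)$. Theorem \ref{T1} and Markov's inequality now give
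$$ e^{-I(2n,\eps)}\le\rP\{\delta_{2n}\ge\eps\}\le\frac C{\eps^{d+1}}\int_{\R^d\setminus K(c_1\eps)}g(y)e^{-2ng(y)}\,\D y\le CJ(c_1\eps).$$
For $\eps=\lambda\eps(n,s)/c_1$ with a sufficiently large constant $\lambda$, the right side is at most $e^{-s}$, and $\eps\le1$ for large $n$. Therefore $\rho(n,s)\le2\rho(2n,s)\le C\eps(n,s)$.

\smallskip
{\em Lower bound for $\rho$.} Now let $\eps:=\eps(n,s)\le1/2$ and $W:=K(2\eps)\setminus K(\eps)$. If $ng(y)\le1$ for some $y\in W$, then $I(n,\eps)\le1\le s$ by Lemma \ref{L1}(a), so $\rho(n,s)\ge\eps$. We may thus assume that $ng>1$ on $W$.

Let $\mu$ be the measure on $W$ with density $e^{-ng}/(n\eps^{d+1})$. For $\lambda=2^j$, $j\ge0$, the map $T_\lambda$ is $2\lambda$-Lipschitz and takes $W$ onto $K(2\lambda\eps)\setminus K(\lambda\eps)$. By (\ref{scale}), $ng(T_\lambda y)\ge\lambda ng(y)\ge ng(y)+\lambda-1$ for $y\in W$. Hence
\begin{equation}\label{mass}
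e^{-s}=J(\eps)\le\sum_{j=0}^\infty2^{(j+1)d}e^{1-2^j}\mu(W)\le C\mu(W).
\end{equation}

Fix $y\in W$ and an integer $k\ge2$, and consider the points $z\in W$ with
$$ nG(y,z)>1,\qquad g(y)\le g(z),\qquad k-1<ng(z)\le k.$$
For such a point, (\ref{polar}) gives $c/n\le V_d(L_y\cap L_z)\le V_d(L_y)\le Ck/n$. On $L_y\cap L_z$ we have $0\le\ell_z\le2\eps/r$. By Lemma \ref{L3}(c), $|\ell_z|\le Ck\eps$ on all of $L_y$. By Lemma \ref{L3}(b), the points $z$ in question fill a volume of at most $Ck^{d+1}n\eps^{d+1}$. Using $G(y,z)\le g(z)$ and the symmetry of $G$, we conclude that
$$ \iint e^{nG/2}\,\D\mu\,\D\mu\le e^{1/2}\mu(W)^2+C\mu(W)\sum_{k=2}^\infty k^{d+1}e^{-(k-1)/2}.$$
Divide by $\mu(W)^2$ and apply (\ref{mass}) and Lemma \ref{L1}(a). This gives $I(n/2,\eps)\le Cs$. By Lemma \ref{L1}(c), $\eps\le\rho(n/2,Cs)\le C\rho(n,s)$.

The last assertions of the theorem follow from Theorem \ref{T2}.
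\end{proof}

\section{Proofs of Theorems 4 and 5}

\begin{proof}[Proof of Theorem \ref{T4}]
By Theorem \ref{T2}, parts (a) and (c) follow from estimates of $\rho(n,s)$ for $1\le s\le\log n$ and large $n$.

(a) First let $\varphi$ be the uniform distribution $\varphi_0$, and let $\eps:=(\lambda s/n)^{1/d}$ with a constant $\lambda\ge1$. We have $g\ge c\eps^d$ on $\bd K(\eps)$. By (\ref{scale}), $ng\ge c\lambda st$ on $\bd K(t\eps)$ for $t\ge1$. Integrating over these parallel surfaces, we get
$$ \int_{\R^d\setminus K(\eps)}e^{-ng(y)}\,\D y\le C\eps\int_1^\infty t^{d-1}e^{-c\lambda st}\,\D t\le\eps e^{-s}\le e^{-s}n\eps^{d+1}$$
if $\lambda$ is large enough. Theorem \ref{T3} gives $\rho(n,s)\le C(s/n)^{1/d}$. In general, (\ref{low}) says that $\varphi\ge b'\varphi_0$ with $0<b'\le1$. Then $I(n,\eps)$ for $\varphi$ is at least $I(b'n,\eps)$ for $\varphi_0$, and the bound carries over by Lemma \ref{L1}(c).

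Suppose that $\varphi\le a\sigma$ and that $\bd K$ contains a $(d-1)$-dimensional ball with centre $x$, radius $r_0$ and outer normal vector $v$. For $y=x+\eps v$,
$$ \psi(y,u)\le\eps\langle u,v\rangle-r_0\|u-\langle u,v\rangle v\|.$$
This is positive only if the angle between $u$ and $v$ is less than $\eps/r_0$. Hence $I(n,\eps)\le ng(y)\le Cn\eps^d$, that is, $\rho(n,s)\ge c(s/n)^{1/d}$.

(b) We have
$$ \int_{\Sd}\psi(y,u)^+\,S_{d-1}(K,\D u)=d\,V_d(K^y\setminus K).$$
For polytopes this follows by dissecting $K^y\setminus K$ into pyramids with apex $y$, and for general $K$ by approximation. So (\ref{area}) implies $g(y)\ge cV_d(K^y\setminus K)$. Fix $t>0$ and put $\gamma_i:=t2^{id}$. If $\delta_{\gamma_i}\ge2^{-i}$, then $Z_K^{(\gamma_i)}$ meets the set $W_i$ of Lemma \ref{L4}. Hence
$$ \sum_i\rP\{\delta_{\gamma_i}\ge2^{-i}\}\le\sum_i\sum_{w\in W_i}e^{-\gamma_ig(w)}<\infty.$$
Almost surely, for all large $i$ and $\gamma_i\le n<\gamma_{i+1}$, we get $n^{1/d}\delta_n\le\gamma_{i+1}^{1/d}2^{-i}=2t^{1/d}$. Since $t$ was arbitrary, $n^{1/d}\delta_n\to0$ almost surely. As $\rP\{\delta_n\ge\rho(n,1)\}\ge1/e$, this forces $n^{1/d}\rho(n,1)\to0$, and (\ref{mom}) gives convergence in mean. The example is constructed at the end of this section.

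(c) Let $u_1,\dots,u_k$ be the outer unit normal vectors of the facets of $K$. By (\ref{area}), each is an atom of $\varphi$. A point $y\in\bd K(\eps)$ is not interior to $(1+\eps/R)K$, so $\psi(y,u_i)\ge r\eps/R$ for some $i$. Thus, if $\delta_n\ge\eps$, then for some $i$ the process $X_n$ has no hyperplane $H(u_i,h(K,u_i)+t)$ with $0<t<r\eps/R$. This gives $e^{-I(n,\eps)}\le\rP\{\delta_n\ge\eps\}\le ke^{-cn\eps}$. Together with $I(n,\eps)\le2n\eps$, it shows that $\rho(n,s)\asymp s/n$.
\end{proof}

The lower bound in the next proof uses disjoint sets of separating hyperplanes, as does the proof of \cite[Theorem 3]{HS14}.

\begin{proof}[Proof of Theorem \ref{T5}]
For $m>0$ and $\gamma>1$, define $\eps_m(\gamma)$ by
$$ \beta\,\eps_m(\gamma)^{(d+1)/2}=m\,\frac{d-1}{d+1}\,\frac{\log\gamma}{\gamma}.$$
Then $(n/\log n)^{2/(d+1)}\eps_m(n)$ is the right side of (\ref{const}) with $m$ in place of $M$. In this proof, constants may also depend on $m$ and $m'$.

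To prove (\ref{const}), we may assume that $M>0$. Let $0<m'<m<M$. The set of $v\in\Sd$ with $\sqrt{f_K(v)}>mq(v)$ has positive measure. By Lebesgue's differentiation theorem, for almost every $v$ the total variation of $\varphi-q(v)\sigma$ on the spherical cap of radius $t$ about $v$ is ${\rm o}(t^{d-1})$. For almost every $v$ in our set, Lemma \ref{L5} therefore gives
$$ \lim_{\eps\to0}\eps^{-(d+1)/2}g(y(v,\eps))=\beta q(v)f_K(v)^{-1/2}<\beta/m.$$
Hence there are $k\in\N$ and a set $U\subset\Sd$ of positive outer measure with the following properties. For all $v\in U$ and $\eps<1/k$, we have $g(y(v,\eps))\le\beta\eps^{(d+1)/2}/m$, and $\psi(y(v,\eps),u)>0$ only if $\|u-v\|\le k\sqrt\eps$.

A maximal subset of $U$ with mutual distances exceeding $2k\sqrt\eps$ has at least $c\eps^{-(d-1)/2}$ elements. The corresponding sets $A_{y(v,\eps)}$ are pairwise disjoint, and if $\delta_n<\eps$, each contains a hyperplane of $X_n$. By independence,
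$$ \rP\{\delta_n<\eps\}\le\exp\Big[-c\eps^{-(d-1)/2}\exp\big(-n\beta\eps^{(d+1)/2}/m\big)\Big].$$
For $\eps=\eps_{m'}(n)$ and large $n$, this is at most $\exp[-cn^\alpha/\log n]$ with $\alpha=(1-\frac{m'}m)\frac{d-1}{d+1}>0$. The Borel--Cantelli lemma and $m'\to M$ give (\ref{const}).

Now let $K$ be of class $C^2_+$. Then $M>0$, and we may assume that $M<\infty$, so that $\varphi\ge M^{-1}\sqrt{f_K}\,\sigma$. Let $M<m<m'$ and $0<\eta<1$. Let $\eps$ be small, and let $y=y(v,\eps)$ and $y'=y(v',\eps)$ with $\|v-v'\|\le\eta\sqrt\eps$. Since $\nabla h(K,\cdot)$ is Lipschitz on $\Sd$, we have $\|y-y'\|\le C\eta\sqrt\eps$. Further, $\langle y'-y,v'\rangle\ge0$. If $\psi(y,u)>0$, then Lemma \ref{L5} gives
$$ \psi(y',u)-\psi(y,u)\ge\langle y'-y,u-v'\rangle\ge-C_1\eta\eps,$$
with $C_1$ independent of $\eta$. So all these sets $A_{y'}$ contain
$$ B_v:=\{H(u,h(K,u)+t):u\in\Sd,\ 0<t<\psi(y,u)-C_1\eta\eps\}.$$
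By Lemma \ref{L5} and the continuity of $f_K$, uniformly in $v$,
$$ \Theta(B_v)\ge\frac2M\int_{\Sd}(\psi(y,u)-C_1\eta\eps)^+\sqrt{f_K(u)}\,\sigma(\D u)\ge\Big(\frac\beta M-C\eta-{\rm o}(1)\Big)\eps^{(d+1)/2}.$$
Fix $\eta$ so small that the last bracket exceeds $\beta/m$ for small $\eps$. Letting $v$ run through an $\eta\sqrt\eps$-net of $\Sd$, we obtain
$$ \rP\{\delta_\gamma\ge\eps\}\le C\eps^{-(d-1)/2}\exp\big(-\gamma\beta\eps^{(d+1)/2}/m\big).$$
For $\eps=\eps_{m'}(\gamma)$, the right side decays like a negative power of $\gamma$. It is thus summable along $\gamma=\lambda^j$, for any $\lambda>1$. Since $\delta_\gamma$ is monotone, $\limsup\delta_n/\eps_{m'}(n)\le\lambda^{2/(d+1)}$ almost surely. Letting $\lambda\to1$ and $m'\to M$, we obtain the limit relation.

If a ball of radius $r_0$ slides freely inside $K$, then it is a summand of $K$ (\cite[Theorem 3.2.2]{Sch14}). Hence $f_K\ge r_0^{d-1}$ almost everywhere, and $M>0$. The last assertion of the theorem now follows from (\ref{const}) and the upper bound of \cite[Theorem 2]{HS14} quoted after (\ref{old}).
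\end{proof}

It remains to construct the example announced in Theorem \ref{T4}(b). Choose integers $2\le n_1<n_2<\dots$ with $\eta_{n_j}\le4^{-j}$, and put
$$ t_j:=n_j^{-1/d},\qquad\eps_j:=2^{-j}t_j,\qquad F(t):=\sum_{j=1}^\infty2^{-j}(t-t_j)^+.$$
The function $F$ is convex and strictly increasing on $[0,\infty)$, with slope at most $1$. The convex body
$$ K:=\{(x,z)\in\R^{d-1}\times\R:F(\|x\|)\le z\le2F(1)-F(\|x\|)\}$$
is centrally symmetric. So its normalized surface area measure is an admissible directional distribution $\varphi$, and (\ref{area}) holds.

The point $y_j:=(o,-\eps_j)$ has distance $\eps_j$ from $K$. It does not lie beyond any tangent hyperplane of the upper half of $\bd K$. A tangent hyperplane at a regular point of the lower half with $\|x\|=t$ meets the axis at height
$$ F(t)-tF'(t)=-\sum_{i:\,t_i<t}2^{-i}t_i,$$
which is at most $-\eps_j$ if $t>t_j$. Hence only the part of the lower half with $\|x\|\le t_j$ contributes to $g(y_j)$, and this part has area at most $Ct_j^{d-1}$. Therefore,
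$$ \rP\{y_j\notin Z_K^{(n_j)}\}\le n_jg(y_j)\le Cn_j\eps_jt_j^{d-1}=C2^{-j}.$$
Almost surely, for all large $j$ we thus have $\delta_{n_j}\ge\eps_j$, and so $n_j^{1/d}\delta_{n_j}/\eta_{n_j}\ge2^j$.

\end{document}
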